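\documentclass[final,3p,times,12pt]{elsarticle}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\M{\mathcal M}

\begin{document}

\begin{frontmatter}

\title{Mirror graphs without mirrors: metric characterizations of reflection arrangements and finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Marc, mirror graphs, Cayley graphs of finite Coxeter groups and tope graphs of reflection arrangements form one class. We show that the mirror automorphisms need not be assumed. A finite connected bipartite graph is in this class if and only if any two incident edges lie on a gated cycle and the sum of the squared distances from a vertex is the same for all vertices. It follows that a hyperplane arrangement with a vertex-transitive tope graph is combinatorially a reflection arrangement. We also prove that a central arrangement with congruent chambers is itself a reflection arrangement. This answers a question of Klivans and Swartz in all dimensions; the answer was known up to dimension three.
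\end{abstract}
\end{frontmatter}
\sloppy

\section{Introduction and preliminaries}

Mirror graphs go back to Bre\v{s}ar, Klav\v{z}ar, Lipovec, and Mohar \cite{BKLM}. A graph $G$ is a \emph{mirror graph} if its edge set can be partitioned so that each part $F$ admits an automorphism of $G$, called a \emph{mirror} of $F$, with two properties:
\begin{enumerate}[(i)]
\item it interchanges the two ends of every edge of $F$;
\item $G-F$ has exactly two components, and it interchanges them.
\end{enumerate}
Here and below, $G$ is finite, simple and connected, and has at least one edge. It was shown in \cite{BKLM} that mirror graphs are vertex-transitive and that they are \emph{partial cubes}, that is, isometric subgraphs of hypercubes.

Examples come from geometry. An \emph{arrangement} is a finite nonempty set of linear hyperplanes in a Euclidean space, and its \emph{chambers} are the components of the complement of their union. Joining two chambers whenever exactly one hyperplane separates them gives the \emph{tope graph}. A \emph{reflection arrangement} is one that is invariant under the orthogonal reflection in each of its members. The tope graphs of reflection arrangements are exactly the Cayley graphs of the finite \emph{Coxeter groups} $\langle s_1,\ldots,s_r\mid (s_is_j)^{m_{ij}}=1\rangle$, where $m_{ii}=1$ and $m_{ij}=m_{ji}\geq 2$ for $i\neq j$, taken with respect to $s_1,\ldots,s_r$ \cite[Theorem 2.3.7]{OM}. Marc \cite{Marc} proved that these graphs are the only mirror graphs.

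The hypothesis of that theorem provides a reflection for every wall. One would like to recognize the same objects knowing only that all vertices, or all chambers, look alike. Klivans and Swartz \cite[Problem 13]{KS} posed the geometric form of this problem: is there an arrangement, other than a reflection arrangement, whose chambers are all congruent? Ehrenborg, Klivans, and Reading \cite{EKR} showed that there is none in $\R^3$, and to our knowledge the question has remained open in higher dimensions. The combinatorial results we know of also stop at rank three. Geis \cite{Geis} proved that a pseudoline arrangement whose chambers all have the same connected Coxeter diagram is combinatorially a reflection arrangement, and Marc \cite{MarcCubic} classified the cubic vertex-transitive partial cubes. In arbitrary dimension, Winter \cite{Winter} proved that a zonotope is a permutahedron of a reflection group if its \emph{Euclidean} symmetries are transitive on the vertices, or if it is inscribed in a sphere and has edges of equal length. These hypotheses concern a particular realization of the zonotope, not its graph.

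Theorem \ref{thm:main} settles the geometric and the graph theoretical form of the problem for arrangements of every rank. Say that $G$ has \emph{constant second moment} if
$$\sum_{u\in V(G)}d(u,v)^2$$
does not depend on the vertex $v$, where $d$ is the distance in $G$. Every vertex-transitive graph has this property. We prove that a bipartite graph with constant second moment, in which any two incident edges lie on a gated cycle, is the Cayley graph of a finite Coxeter group. These conditions mention no automorphism. Mirror graphs satisfy them, so the theorem of \cite{Marc} is a special case. Vertex-transitive tope graphs of arrangements satisfy them too, and so they are all mirror graphs. Finally, we prove that an arrangement with congruent chambers is a reflection arrangement. The remainder of this section collects notation and known facts, and all proofs are in Section \ref{sec:results}.

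For an edge $ab$ let $W_{ab}=\{u: d(u,a)<d(u,b)\}$. In a bipartite graph, an edge is in relation $\Theta$ with $ab$ if it joins $W_{ab}$ to $W_{ba}$. By Winkler's theorem \cite{Winkler}, a bipartite graph is a partial cube if and only if $\Theta$ is transitive. We regard the vertices of a partial cube as vectors in $\{+1,-1\}^E$, where $E$ is the set of $\Theta$-classes; the distance is then the Hamming distance. We write $v^e$ for $v$ with the sign at $e$ changed, and $S(v)=\{e\in E: v^e\in V(G)\}$ for the set of \emph{walls} of $v$. The \emph{interval} $I(u,v)$ consists of the vertices on shortest $u,v$-paths. In a partial cube these are the vertices that agree with $u$ wherever $u$ and $v$ agree. In a mirror graph the parts of the partition are the $\Theta$-classes \cite{BKLM}, and each class has exactly one mirror, which is an involution \cite[Lemma 2.1 and Corollary 2.4]{Marc}.

An induced subgraph $H$ is \emph{gated} if every vertex $u$ of $G$ has a \emph{gate} $g\in H$, meaning that $d(u,w)=d(u,g)+d(g,w)$ for all $w\in H$. Gated subgraphs are convex. We call $G$ \emph{cycle-gated} if it is bipartite and any two incident edges lie on a gated cycle. The following is immediate from the definition of a gate.
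\begin{itemize}
\item[$(*)$] Let $xyz$ be a path on a gated cycle $C$ of even length, and let $u\in V(G)$. If $x$ and $z$ are both farther from $u$ than $y$ is, then $y$ is the gate of $u$. If both are closer, then the gate is the vertex of $C$ opposite to $y$. In that case $C\subseteq I(u,y)$, and all vertices of $C$ other than $y$ are closer to $u$ than $y$ is.
\end{itemize}

All oriented matroids in this paper are simple. The \emph{topes} of an oriented matroid $\M$ on $E$ are vectors in $\{+1,-1\}^E$ which generalize the chambers of an arrangement. They are closed under negation and induce a partial cube, the \emph{tope graph} of $\M$. A subgraph $H$ of a partial cube is \emph{antipodal} if for each $y\in H$ there is $y^*$ with $H=I(y,y^*)$. Knauer and Marc \cite[Theorem 1.1 and Section 7]{KM} proved that a graph is the tope graph of an oriented matroid if and only if it is an antipodal partial cube all of whose antipodal subgraphs are gated.

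If $\M$ has rank $r$, then every tope has at least $r$ walls. A tope with exactly $r$ walls is \emph{simplicial}, and $\M$ is \emph{simplicial} if all its topes are. By a theorem of Shannon \cite{Shannon}, every arrangement has a simplicial chamber. Let $\M$ be simplicial, let $v$ be a tope, let $J\subseteq S(v)$, and let $X$ be the flat spanned by $J$. The \emph{residue} $R(v,J)$, of rank $|J|$, is the subgraph induced by the topes that agree with $v$ outside $X$. These are the topes around the face of $v$ in which the walls in $J$ meet. We use the following standard facts, see \cite[Chapters 4--6]{OM}.
\begin{itemize}
\item[(R1)] $R(v,J)$ is gated. The gate of $u$ agrees with $u$ on $X$ and with $v$ elsewhere.
\item[(R2)] $R(v,J)$ is the tope graph of the restriction $\M|X$, which is simplicial of rank $|J|$. In particular it is $|J|$-regular. If $w\in R(v,J)$ and $J'\subseteq S(w)\cap X$, then $R(w,J')\subseteq R(v,J)$, with equality if $|J'|=|J|$.
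\item[(R3)] $R(v,\{e,f\})$ is a cycle of length $2m(e,f)$, where $m(e,f)$ is the size of the flat spanned by $e$ and $f$.
\item[(R4)] If $|J|=3$, then $\M|X$ is represented by a pseudoline arrangement in the projective plane whose cells are triangles. A tope of $\M|X$ with walls $e,f,g$ gives a triangle whose vertices have multiplicities $m(e,f)$, $m(e,g)$, $m(f,g)$.
\end{itemize}
Here the \emph{multiplicity} of a point is the number of pseudolines through it.

\section{Results}\label{sec:results}

We first check that mirror graphs have the local property that will replace the mirrors.

\begin{lem}\label{lem:mirror}
Every mirror graph is cycle-gated.
\end{lem}

\begin{proof}
A mirror graph is a partial cube, hence bipartite. If $u$ and $w$ lie on the same side of a $\Theta$-class with mirror $\rho$, then
\begin{equation}\label{eq:fold}
d(u,w)<d(u,\rho w).
\end{equation}
Indeed, as in \cite[Lemma 2.1]{Marc}, take a shortest $u,\rho w$-path, delete its edge in the class, and apply $\rho$ to the part after that edge.

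Let $c_{-1}c_0c_1$ be a path, and let $\alpha$ and $\beta$ be the mirrors of the classes of $c_0c_1$ and $c_{-1}c_0$. They are distinct involutions, so $\gamma=\alpha\beta$ has order $m\geq 2$. The vertices $c_{2k}=\gamma^kc_0$ and $c_{2k+1}=\gamma^kc_1$ extend the path to a closed walk $C$ of length $2m$. Conjugating $\alpha$ and $\beta$ by powers of $\gamma$, we see that the class of $c_jc_{j+1}$ has the mirror $\gamma^j\alpha$, which maps $c_l$ to $c_{2j+1-l}$. Any $m$ consecutive edges of $C$ have distinct mirrors, so they lie in distinct classes and form a shortest path. Hence $C$ is an isometric cycle.

Let $u\in V(G)$ and let $c_p$ be a vertex of $C$ closest to $u$. For $0\leq l<m$, both $u$ and $c_{p-l}$ lie in $W_{c_pc_{p+1}}$, so $d(u,c_{p-l})<d(u,c_{p+l+1})$ by \eqref{eq:fold}. Symmetrically, $d(u,c_{p+l})<d(u,c_{p-l-1})$. By induction $d(u,c_{p\pm l})\geq d(u,c_p)+l$ for $0\leq l\leq m$, so $c_p$ is a gate of $u$.
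\end{proof}

The next two lemmas are essentially known. Cycle-gated graphs are mediangle in the sense of Genevois \cite{Genevois}, and Chepoi, Genevois, and Knauer \cite{CGK} showed that the antipodal mediangle partial cubes are the tope graphs of simplicial oriented matroids. The underlying lattice argument goes back to \cite{BEZ}. We give direct proofs for completeness.

\begin{lem}\label{lem:pc}
Every cycle-gated graph is a partial cube.
\end{lem}

\begin{proof}
Let $ab$ and $xy$ be edges with $x\in W_{ab}$ and $y\in W_{ba}$. We show that $W_{xy}=W_{ab}$, which implies that $\Theta$ is transitive. For some $k$ we have $d(a,x)=d(b,y)=k$ and $d(a,y)=d(b,x)=k+1$. We use induction on $k$, the case $k=0$ being trivial.

Let $x'$ be a neighbor of $x$ with $d(a,x')=k-1$, and let $C$ be a gated cycle through $x'xy$, of length $2m$. Write $\bar x,\bar y$ for the vertices of $C$ opposite to $x,y$. Both $x'$ and $y$ are closer to $b$ than $x$ is, so the gate of $b$ is $\bar x$ by $(*)$. The second neighbor $y'$ of $y$ on $C$ therefore has $d(b,y')=k-1$, and so $d(a,y')\leq k$. By $(*)$ again, the gate of $a$ is $\bar y$. Thus $d(a,\bar y)=d(b,\bar x)=k+1-m<k$, with $\bar y\in W_{ab}$ and $\bar x\in W_{ba}$. By induction $W_{\bar y\bar x}=W_{ab}$. The sets $W_{\bar y\bar x}$ and $W_{xy}$ contain the same vertices of $C$, and since $C$ is gated they are equal.
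\end{proof}

\begin{lem}\label{lem:om}
A graph $G$ is cycle-gated if and only if it is the tope graph of a simplicial oriented matroid.
\end{lem}

\begin{proof}
Such a tope graph is cycle-gated by (R1) and (R3). Conversely, let $G$ be cycle-gated, and hence a partial cube. We apply Newman's lemma \cite{Newman} three times, in the following form. Suppose that a finite connected graph is acyclically oriented, and that any two out-neighbors of a vertex have a common descendant. Then there is a unique sink, and it can be reached from every vertex.

First orient the edges of $G$ away from a vertex $u$. Let $x,z$ be out-neighbors of $y$. By $(*)$, the vertex opposite to $y$ on a gated cycle through $xyz$ is a common descendant of $x$ and $z$. So every vertex lies on a shortest path from $u$ to the unique sink, which must be $-u$. Hence $G$ is antipodal.

Next let $H$ be an antipodal subgraph, and orient its edges towards a vertex $u$ of $G$. Let $x,z\in H$ be out-neighbors of $y\in H$, and let $C$ be a gated cycle through $xyz$. Both $x$ and $z$ are closer to $y^*$ than $y$ is, so $C\subseteq I(y^*,y)=H$ by $(*)$. The gate of $u$ in $C$ is a common descendant of $x$ and $z$. The unique sink of $H$ is then a gate of $u$ in $H$. By the theorem of Knauer and Marc, $G$ is the tope graph of an oriented matroid, say of rank $r$.

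Finally, let $v\in V(G)$ and $J\subseteq S(v)$. For $e\in S(v)$, the vertices that agree with $v$ at $e$ form the interval $I(v,-v^e)$. Let $K$ be the convex subgraph of all vertices that agree with $v$ on $S(v)\setminus J$, with its edges oriented away from $v$. If $x,z\in K$ are out-neighbors of $y\in K$, then for every $e\in S(v)\setminus J$ they are closer to $-v^e$ than $y$ is. By $(*)$, a gated cycle through $xyz$ lies in $K$, and it provides a common descendant as before. The sink of $K$ can be reached from $v^f$ for each $f\in J$, so within $S(v)$ it differs from $v$ exactly on $J$. Hence the topes realize all sign patterns on $S(v)$. No tope agrees with a circuit on the whole support of that circuit, so $S(v)$ is independent. Thus $|S(v)|\leq r$ and $v$ is simplicial.
\end{proof}

We now bring in the second moment. Think of the proportion of topes lying between two walls as the angle between them. The next lemma says that these angles are the ones of a reflection group.

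\begin{lem}\label{lem:fibres}
Let $G$ be the tope graph of a simplicial oriented matroid, with $N$ vertices and constant second moment. If $e,f$ are distinct walls of a tope $v$, then exactly $N/(2m(e,f))$ topes agree with $v$ at both $e$ and $f$.
\end{lem}

\begin{proof}
Let $m=m(e,f)$ and $R(v,\{e,f\})=(c_0c_1\ldots c_{2m-1})$, with $c_0=v$ and indices modulo $2m$. Let $n_i$ be the number of topes with gate $c_i$. By $(*)$, the number we want is $n_0$. By (R1) the gates of $u$ and $-u$ are opposite, so $n_{i+m}=n_i$.

Let $\varphi\colon\Z\to\Z$ be the function of period $m$ with $\varphi(t)=(m-2t)^2$ for $0\leq t\leq m$. It is even, and
$$\varphi(t+1)-2\varphi(t)+\varphi(t-1)=\begin{cases}8-8m&\text{if $m$ divides $t$,}\\ 8&\text{otherwise.}\end{cases}$$
Suppose that $u$ has gate $c_i$, and put $p=d(u,c_i)$ and $t=d(c_i,c_j)$. Then
$$d(u,c_j)^2+d(u,c_{j+m})^2=(p+t)^2+(p+m-t)^2=\tfrac12(2p+m)^2+\tfrac12\varphi(j-i).$$
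Sum this over all $u$. The sum of the left sides does not depend on $j$, and neither does $p$. Therefore $\psi(j)=\sum_{i=0}^{2m-1}n_i\varphi(j-i)$ is constant, and
$$0=\psi(1)-2\psi(0)+\psi(-1)=8N-8m(n_0+n_m).$$
Since $n_m=n_0$, we get $n_0=N/(2m)$.
\end{proof}

The classical proof of Girard's formula for the area of a spherical triangle now works with the number of topes in place of the area.

\begin{cor}\label{cor:excess}
Under the assumptions of Lemma \ref{lem:fibres}, any three distinct walls $e,f,g$ of a tope $v$ satisfy
\begin{equation}\label{eq:excess}
\frac1{m(e,f)}+\frac1{m(e,g)}+\frac1{m(f,g)}>1.
\end{equation}
\end{cor}

\begin{proof}
Let $s$ be the left side of \eqref{eq:excess}. Let $V_e,V_f,V_g$ be the sets of topes that agree with $v$ at $e,f,g$, respectively; each has $N/2$ elements. Put $T=V_e\cap V_f\cap V_g$. The complement of $V_e\cup V_f\cup V_g$ is $-T$, so inclusion and exclusion together with Lemma \ref{lem:fibres} give
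$$N-|T|=\frac{3N}{2}-\frac{sN}{2}+|T|.$$
Hence $s=1+4|T|/N$, and $|T|>0$ because $v\in T$.
\end{proof}

Inequality \eqref{eq:excess} holds in every residue of rank three, although we do not yet know that such a residue has any symmetry. The next lemma shows that the inequality alone makes the residue homogeneous. Counts of this kind are standard for pseudoline arrangements, see for instance \cite{Geis}. The \emph{type} of a triangle is the multiset of the multiplicities of its vertices.

\begin{lem}\label{lem:rank3}
Suppose that every cell of an arrangement of $n$ pseudolines in the projective plane is a triangle whose type $\{a,b,c\}$ satisfies $1/a+1/b+1/c>1$. Then all triangles have the same type.
\end{lem}

\begin{proof}
Suppose first that some triangle $OPQ$ has two vertices $P,Q$ of multiplicity $2$, and lift the arrangement to the sphere. The triangle across the side $PQ$ has its other two sides on the pseudocircles $OP$ and $OQ$, so its third vertex is $-O$. Thus $P$ is the only inner vertex of an arc from $O$ to $-O$. A pseudocircle that misses $O$ separates $O$ from $-O$, so it passes through $P$ and is the pseudocircle $PQ$. Hence all pseudolines but one are concurrent, and every triangle has type $\{2,2,n-1\}$.

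Otherwise every type is $\{2,3,3\}$, $\{2,3,4\}$ or $\{2,3,5\}$. Let $t_k$ be the number of points of multiplicity $k$, and $q$ the number of triangles. There are $2k$ corners of triangles at a point of multiplicity $k$. Counting the corners at double points, counting all corners, and applying Euler's formula, we obtain
$$q=4t_2,\qquad 3q=4t_2+6t_3+8t_4+10t_5,\qquad t_2+t_3+t_4+t_5-\frac q2=1.$$
Hence $t_2=3+t_4+2t_5$ and $t_3=4+t_5$. The number of triangles of type $\{2,3,3\}$ is
\begin{equation}\label{eq:233}
q-8t_4-10t_5=2(6-2t_4-t_5),
\end{equation}
so $2t_4+t_5\leq 6$. Any two pseudolines meet exactly once, so
$$\binom n2=t_2+3t_3+6t_4+10t_5=15+7t_4+15t_5.$$
The possible values of the right side are as follows.
$$\begin{array}{c|ccccccc}
 &t_5=0&1&2&3&4&5&6\\ \hline
t_4=0&15&30&45&60&75&90&105\\
t_4=1&22&37&52&67&82&&\\
t_4=2&29&44&59&&&&\\
t_4=3&36&&&&&&
\end{array}$$
Only $15$, $36$, $105$ and $45$ are of the form $\binom n2$. For $15$, all triangles have type $\{2,3,3\}$. For $36$ and $105$ the number \eqref{eq:233} is zero, so all triangles have type $\{2,3,4\}$ or all have type $\{2,3,5\}$, respectively.

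For $45$ we have $n=10$ and $t_3=6$, and there are two points $P,Q$ of multiplicity $5$. At most one pseudoline misses both $P$ and $Q$. A triple point lies on at most one pseudoline through $P$ and at most one through $Q$, so all six triple points lie on the pseudoline that misses both. This pseudoline would then cross at least twelve others, which is impossible.
\end{proof}

To pass from rank three to arbitrary rank we need two well-known properties of simplicial oriented matroids, whose short proofs we include. The first plays the role that simple connectivity plays in \cite{Marc}. A \emph{move} on a walk either replaces a subwalk $xyx$ by $x$, or replaces a subpath $xyz$ by the other $x,z$-path on the residue of rank two that contains $xyz$.

\begin{lem}\label{lem:color}
Let $G$ be the tope graph of a simplicial oriented matroid of rank $r$.
\begin{enumerate}[(a)]
\item Every closed walk can be reduced by moves to its initial vertex.
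\item The edges of $G$ can be colored with $1,\ldots,r$ so that every vertex is incident with one edge of each color and every residue of rank two uses only two colors.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let the walk be nontrivial and start at $v$, and choose a subwalk $xyz$ with $d(v,y)$ as large as possible. Then $x$ and $z$ are closer to $v$ than $y$ is. Apply the move to $xyz$. By $(*)$ all new vertices are closer to $v$ than $y$ is. So either the largest distance from $v$ drops, or it is attained fewer times, and the process terminates.

(b) For an edge $xy$ define a map $\tau_{xy}$ from the edges at $x$ to the edges at $y$. It fixes $xy$, and it sends any other edge $xz$ to the second edge at $y$ on the residue of rank two containing $zxy$. It is a bijection with inverse $\tau_{yx}$.

Compose these maps once around a residue $C$ of rank two, starting at $x$. Since $C$ has even length, the composition fixes the two edges of $C$ at $x$. Any third edge at $x$ spans with them a residue $R$ of rank three. By (R2) the maps along $C$ send edges of $R$ to edges of $R$, and $R$ is cubic, so the third edge is fixed as well. Hence moves do not change the composition along a walk, and by (a) the composition along every closed walk is the identity. Color the edges at one vertex with $1,\ldots,r$ and transport the colors by the maps $\tau_{xy}$. The resulting coloring is as required.
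\end{proof}

Given such a coloring, we write $vs_i$ for the neighbor of $v$ along the edge of color $i$. For $i\neq j$ we write $2m_{ij}(v)$ for the length of the cycle with colors $i,j$ through $v$. Thus $m_{ij}(v)=m(e,f)$, where $e$ and $f$ are the walls of $v$ of colors $i$ and $j$, and $m_{ij}(vs_i)=m_{ij}(v)$.

\begin{lem}\label{lem:cox}
Let $G$ be the tope graph of a simplicial oriented matroid in which any three distinct walls of any tope satisfy \eqref{eq:excess}. Then $G$ is the Cayley graph of a finite Coxeter group.
\end{lem}

\begin{proof}
Let $i,j,k$ be distinct colors. At $v$ and at $vs_k$ the edges of these colors span the same residue of rank three. By (R4) and Lemma \ref{lem:rank3}, the multiset $\{m_{ij},m_{ik},m_{jk}\}$ is the same at the two vertices. So are $m_{ik}$ and $m_{jk}$, and hence $m_{ij}(vs_k)=m_{ij}(v)$. Since $G$ is connected, $m_{ij}=m_{ij}(v)$ does not depend on $v$.

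It follows that the maps $v\mapsto vs_i$ define a transitive right action on $V(G)$ of the Coxeter group $A=\langle s_1,\ldots,s_r\mid (s_is_j)^{m_{ij}}=1\rangle$, where $m_{ii}=1$. A word in the generators that fixes a vertex $v$ describes a closed walk at $v$. A move on this walk deletes a subword $s_is_i$ or replaces a subword $s_is_j$ by $(s_js_i)^{m_{ij}-1}$, so it does not change the element of $A$. By Lemma \ref{lem:color}(a) the stabilizer of $v$ is trivial. Thus $\alpha\mapsto v\alpha$ is an isomorphism from the Cayley graph of $A$ onto $G$, and $A$ is finite.
\end{proof}

We turn to arrangements with congruent chambers. In the next two lemmas $\A$ is a simplicial arrangement of rank $r$ in $\R^r$, with its tope graph colored as in Lemma \ref{lem:color}. For a chamber $v$ let $a_i(v)$ be the inner unit normal of its wall of color $i$. These vectors form a basis of $\R^r$. Put
$$\Delta(v)=|\det(a_1(v),\ldots,a_r(v))|,\qquad b(v)=a_1(v)+\cdots+a_r(v).$$
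Congruent chambers have the same values of $\Delta(v)$ and $\|b(v)\|$, and we will need no other invariant.

If $X$ is the intersection of two distinct hyperplanes of $\A$, the members of $\A$ containing $X$ form a \emph{pencil}. A pencil of $m$ hyperplanes cuts $\R^r$ into $2m$ \emph{wedges}, and we call it \emph{equiangular} if each wedge has angle $\pi/m$. As in \cite{EKR}, the aim is to show that all pencils are equiangular. The main step is an application of the maximum principle inside one hyperplane.

\begin{lem}\label{lem:harmonic}
If $\Delta(v)$ does not depend on $v$, then every pencil with at least three hyperplanes is equiangular.
\end{lem}

\begin{proof}
Fix $H\in\A$, and call one of its sides upper and the other lower. Let $\A^H=\{H\cap H': H'\in\A\setminus\{H\}\}$ be the induced arrangement in $H$. Each $X\in\A^H$ divides $H$ into two halves $X^+$ and $X^-$. In the pencil of $X$, let $\theta_X$ and $\theta'_X$ be the angles of the upper and the lower wedge bordering on $X^+$. By central symmetry, the upper and the lower wedge bordering on $X^-$ have angles $\theta'_X$ and $\theta_X$, in this order. Put
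$$\delta_X=\log\sin\theta_X-\log\sin\theta'_X.$$
For a chamber $F$ of $\A^H$ let $F_X=1$ if $F\subseteq X^+$, and $F_X=-1$ otherwise.

The chamber $F$ is the common facet of an upper chamber $v$ and a lower chamber $v'$ of $\A$. Its set of walls $S(F)$ consists of the intersections of $H$ with the other $r-1$ walls of $v$, and likewise for $v'$. For $X\in S(F)$ let $n_X\in H$ be the inner unit normal of $F$ at $X$. The inner unit normal of the corresponding wall of $v$ projects orthogonally to the vector $(\sin\theta)n_X$ in $H$, where $\theta$ is the angle of the wedge at $X$ that contains $v$. So $\Delta(v)$ is the product of these $r-1$ sines and of the absolute determinant of the vectors $n_X$ in $H$. The same holds for $v'$, with the same vectors $n_X$. Consequently
\begin{equation}\label{eq:harmonic}
\sum_{X\in S(F)}\delta_XF_X=\log\Delta(v)-\log\Delta(v')=0.
\end{equation}

Now define $h(F)=\sum_{X\in\A^H}\delta_XF_X$, where the sum runs over all of $\A^H$. If $F'$ is the neighbor of $F$ across the wall $X$, then $h(F)-h(F')=2\delta_XF_X$. By \eqref{eq:harmonic}, $h(F)$ is the average of $h$ over the neighbors of $F$ in the tope graph of $\A^H$. This graph is finite and connected, so $h$ is constant. Every $X\in\A^H$ is a wall of some chamber, and therefore $\delta_X=0$.

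Since $H$ was arbitrary, the angles of any two adjacent wedges of any pencil have the same sine. If the pencil has at least three hyperplanes, the two angles add up to less than $\pi$, so they are equal.
\end{proof}

\begin{lem}\label{lem:reflection}
If neither $\Delta(v)$ nor $\|b(v)\|$ depends on $v$, then $\A$ is a reflection arrangement.
\end{lem}

\begin{proof}
Let $\Gamma(v)$ be the graph on the colors in which $i$ and $j$ are adjacent if $m_{ij}(v)\geq 3$. This is the Coxeter graph of the chamber $v$ studied by Cuntz and M\"ucksch \cite{CM}, without its labels. When the chamber $v$ is fixed we write $a_i=a_i(v)$, and $\sigma_i$ for the reflection in $a_i^\perp$. By Lemma \ref{lem:harmonic}, adjacent colors satisfy $\langle a_i,a_j\rangle=-\cos(\pi/m_{ij}(v))\neq0$, and
\begin{equation}\label{eq:cross}
a_j(vs_i)=\begin{cases}\sigma_ia_j&\text{if $j=i$ or $m_{ij}(v)\geq3$,}\\ a_j&\text{if $m_{ij}(v)=2$.}\end{cases}
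\end{equation}
We will show that distinct nonadjacent colors have orthogonal normals.

\begin{claim}\label{cl:path}
Let $i,j$ be distinct nonadjacent colors with a common neighbor $k$ in $\Gamma(v)$. Then $a_i\perp a_j$, and $j$ and $k$ are adjacent in $\Gamma(vs_i)$.
\end{claim}

\begin{proof}
Let $w=vs_is_j=vs_js_i$. In each of the chambers $v$, $vs_i$, $vs_j$, $w$, the walls of colors $i$ and $j$ are $a_i^\perp$ and $a_j^\perp$. Applying \eqref{eq:cross} along the two paths from $v$ to $w$ gives
$$a_k(w)=\sigma_j^{\varepsilon}\sigma_ia_k=\sigma_i^{\varepsilon'}\sigma_ja_k$$
with $\varepsilon,\varepsilon'\in\{0,1\}$, where $\varepsilon=1$ if and only if $m_{jk}(vs_i)\geq 3$. The vectors $a_i,a_j,a_k$ are linearly independent, and comparing the coefficients of $a_j$ yields
$$\varepsilon\langle\sigma_ia_k,a_j\rangle=\langle a_k,a_j\rangle\neq0.$$
Hence $\varepsilon=1$ and $\langle a_k,a_i\rangle\langle a_i,a_j\rangle=0$. The first factor is nonzero.
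\end{proof}

\begin{claim}\label{cl:component}
If distinct nonadjacent colors $i,j$ lie in the same component of $\Gamma(v)$, then $a_i\perp a_j$.
\end{claim}

\begin{proof}
We use induction on the distance $p$ between $i$ and $j$, for all chambers at once. The case $p=2$ is Claim \ref{cl:path}. Let $p\geq3$, let $i=i_0,i_1,\ldots,i_p=j$ be a shortest path, and put $k=i_1$. The chambers $v$ and $vs_i$ have the same walls of colors $i_2,\ldots,i_p$, so these colors also form a path in $\Gamma(vs_i)$. By Claim \ref{cl:path}, $k$ and $i_2$ are adjacent in $\Gamma(vs_i)$. The colors $k$ and $j$ are not adjacent there, since otherwise Claim \ref{cl:path}, applied at $vs_i$, would make them adjacent in $\Gamma(v)$.

The induction hypothesis therefore applies to $k$ and $j$ both at $v$ and at $vs_i$. By \eqref{eq:cross}, $a_j$ is orthogonal to $a_k$ and to $\sigma_ia_k$. The difference of these two vectors is a nonzero multiple of $a_i$.
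\end{proof}

Let $I$ be the component of $\Gamma(v)$ that contains $i$. By Claim \ref{cl:component}, formula \eqref{eq:cross} becomes
\begin{equation}\label{eq:cross2}
a_j(vs_i)=\sigma_ia_j\quad\text{for }j\in I,\qquad a_j(vs_i)=a_j\quad\text{for }j\notin I.
\end{equation}
Passing from $v$ to $vs_i$ changes only those walls whose colors are adjacent to $i$. So an edge of $\Gamma(vs_i)$ between two components of $\Gamma(v)$ would join a neighbor $k$ of $i$ to a color $j\notin I$. By Claim \ref{cl:path}, applied at $vs_i$, it would also be an edge of $\Gamma(v)$, which is absurd. Exchanging the roles of $v$ and $vs_i$, we see that the two graphs have the same components as sets of colors. Hence the components do not depend on the chamber. By \eqref{eq:cross2}, neither do the inner products of normals within one component.

\begin{claim}\label{cl:orth}
If $I$ and $J$ are distinct components, then $a_i(v)\perp a_j(v)$ for all $i\in I$, $j\in J$ and all chambers $v$.
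\end{claim}

\begin{proof}
Call $(i,j)\in I\times J$ \emph{good} if $a_i(v)\perp a_j(v)$ for all $v$. Put $b_I=\sum_{l\in I}a_l$. The numbers $\langle b_I,a_i\rangle$, $i\in I$, do not depend on the chamber, and their sum is $\|b_I\|^2>0$. Choose $i\in I$ with $\lambda=\langle b_I,a_i\rangle\neq0$, and likewise $j\in J$ with $\mu=\langle b_J,a_j\rangle\neq0$. For every chamber $v$, \eqref{eq:cross2} gives
$$b(vs_i)=b(v)-2\lambda a_i,\quad b(vs_j)=b(v)-2\mu a_j,\quad b(vs_is_j)=b(v)-2\lambda a_i-2\mu a_j.$$
Therefore
$$0=\|b(vs_is_j)\|^2-\|b(vs_i)\|^2-\|b(vs_j)\|^2+\|b(v)\|^2=8\lambda\mu\langle a_i,a_j\rangle,$$
and $(i,j)$ is good.

Now let $(i,j)$ be any good pair, and let $k\in I$ satisfy $\langle a_k,a_i\rangle\neq0$. Looking at the chambers $v$ and $vs_k$, we find that $a_j$ is orthogonal to $a_i$ and to $\sigma_ka_i$, and hence to $a_k$. So $(k,j)$ is good. The same argument applies in $J$. Since $I$ and $J$ are connected, all pairs are good.
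\end{proof}

If a pencil has just two hyperplanes, then they are walls of a chamber near a generic point of their intersection, and their colors in that chamber are nonadjacent. By Claims \ref{cl:component} and \ref{cl:orth} they are orthogonal. With Lemma \ref{lem:harmonic}, this shows that all pencils are equiangular. For distinct $H,H'\in\A$, the reflection in $H$ thus maps $H'$ to a member of the pencil of $H\cap H'$. Hence $\A$ is a reflection arrangement.
\end{proof}

We can now prove the main result. The equivalence of its first three statements is the theorem of \cite{Marc}.

\begin{thm}\label{thm:main}
Let $G$ be a finite connected graph with at least one edge. Each of the following statements implies all the others:
\begin{enumerate}[(i)]
\item $G$ is a mirror graph;
\item $G$ is the Cayley graph of some finite Coxeter group;
\item $G$ is the tope graph of some reflection arrangement;
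\item $G$ is vertex-transitive and is the tope graph of an arrangement;
\item $G$ is regular, has constant second moment, and is the tope graph of an oriented matroid with at least one simplicial tope;
\item $G$ is bipartite, has constant second moment, and any two incident edges of $G$ lie on a gated cycle;
\item $G$ is the tope graph of an arrangement whose chambers are all congruent.
\end{enumerate}
Moreover, every arrangement whose chambers are all congruent is a reflection arrangement.
\end{thm}

\begin{proof}
The implication (vi)$\implies$(ii) follows from Lemma \ref{lem:om}, Corollary \ref{cor:excess} and Lemma \ref{lem:cox}, and (ii)$\iff$(iii) is the classical fact recalled in the introduction.

Assume (iii). The reflection in a hyperplane of the arrangement is a mirror of the set of edges crossing that hyperplane, and these reflections generate a group that is transitive on the chambers. This gives (i), (iv) and (vii).

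A mirror graph is vertex-transitive, so Lemma \ref{lem:mirror} gives (i)$\implies$(vi). Shannon's theorem gives (iv)$\implies$(v). Under (v), every tope has as many walls as the simplicial one, so the oriented matroid is simplicial and Lemma \ref{lem:om} gives (vi).

It remains to prove the last assertion, which contains (vii)$\implies$(iii). Let the chambers of $\A$ be congruent, and let $L$ be the intersection of all its hyperplanes. An isometry between two chambers preserves their common minimal face $L$. After composing it with a translation along $L$ we may take it to be linear, and then it preserves $L^\perp$. So the arrangement induced in $L^\perp$ has congruent chambers, and it suffices to treat the case $L=\{0\}$. By Shannon's theorem one chamber is simplicial, and hence all are, as observed in \cite{EKR}. Congruent chambers have the same values of $\Delta(v)$ and $\|b(v)\|$, so Lemma \ref{lem:reflection} applies.
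\end{proof}

The graph of a zonotope is the tope graph of an arrangement, and a tope graph determines its oriented matroid up to isomorphism \cite[Theorem 4.2.14]{OM}. So Theorem \ref{thm:main} gives a combinatorial counterpart of Winter's theorem: a zonotope with a vertex-transitive graph is combinatorially equivalent to the permutahedron of a finite reflection group. By (v), it is even enough that, for each $k$, all vertices have the same number of vertices at distance $k$.

The obvious relaxations of (vi) fail. Odd cycles show that $G$ must be assumed bipartite. Gated cycles cannot be replaced by convex ones. The graph induced by the two middle levels of the $5$-cube is vertex-transitive and any two of its incident edges lie on a convex hexagon, but unlike a cubic Cayley graph of a finite Coxeter group it has no $4$-cycle. Squared distances cannot be replaced by distances, because $d(u,v)+d(-u,v)=|E|$ makes the sum of the distances constant in the tope graph of every simplicial arrangement.

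We do not know whether the simplicial tope can be dropped from (v), or whether (iv) extends to all oriented matroids. Shannon's theorem is not available there, since Gu and Knauer \cite{GK} recently constructed an oriented matroid with no simplicial tope.

\end{document}
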